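\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vphi}{\varphi}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\lto}{\longrightarrow}
\newcommand{\mcal}{\mathcal}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title[Monomials and geography of optimal models]{Monomials and geography of optimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaloghiros, K\"uronya and Lazi\'c showed that the support of a finitely generated divisorial ring with enough gen divisors splits into finitely many cones, each of which has a common optimal model. We give a short proof of their theorem which uses neither asymptotic valuations nor the Minimal Model Program: the properties of the models are read off from monomials in the generators of the ring. We then deduce the existence of a terminating MMP.
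\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite generation governs the birational geometry of adjoint divisors \cite{BCHM,CL13} and of Mori Dream Spaces \cite{HK00}. In each setting a cone of divisors breaks into finitely many pieces, and all divisors in one piece become nef on the same $\Q$-factorial model. Kaloghiros, K\"uronya and Lazi\'c \cite{KKL} proved a theorem which covers both settings, and they isolated the hypothesis which is needed beyond finite generation.

To state it, fix a $\Q$-factorial projective variety $X$ and a rational polyhedral cone $\mcal C$ of $\R$-divisors on $X$. By a \emph{divisorial ring on $\mcal C$} we mean either of the rings
\[
\mathfrak R=\bigoplus_{(n_1,\dots,n_r)\in\N^r}H^0(X,n_1D_1+\dots+n_rD_r)\qquad\text{or}\qquad\mathfrak R=\bigoplus_{D\in\mcal C\cap\Div(X)}H^0(X,D),
\]
where $D_1,\dots,D_r$ are $\Q$-divisors with $\mcal C=\sum\R_+D_i$, and $\Div(X)$ is the group of Cartier divisors. The \emph{support} of $\mathfrak R$ consists of those elements of $\mcal C$ which are $\R$-linearly equivalent to an effective divisor. A $\Q$-divisor $B$ is \emph{gen} if the ring $R(X,B')=\bigoplus_{m\in\N}H^0(X,mB')$ is finitely generated whenever $B'$ is a $\Q$-divisor numerically equivalent to $B$.

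Our purpose is to give a simple proof of the following result.

\begin{thm}[Kaloghiros--K\"uronya--Lazi\'c]\label{thm:main}
With $X$ and $\mcal C$ as above, let $\mathfrak R$ be a finitely generated divisorial ring on $\mcal C$, with support $\mcal S$. Suppose that some element of $\mcal S$ is ample, that the image of $\mcal S$ spans $N^1(X)_\R$, and that all $\Q$-divisors in the interior of $\mcal S$ are gen.

Then $\mcal S$ is a disjoint union of finitely many convex cones $\mcal N_i$, and there are birational contractions $\vphi_i\colon X\dashto X_i$ to $\Q$-factorial projective varieties, such that:
\begin{enumerate}
\item the closure of $\mcal N_i$ is rational polyhedral,
\item $\vphi_i$ is an optimal model of each $D\in\mcal N_i$,
\item $(\vphi_i)_*D$ is semiample for each $D\in\mcal N_i$.
\end{enumerate}
\end{thm}

Optimal models are recalled in Definition \ref{dfn:models}. When the $D_i$ are effective we have $\mcal S=\mcal C$, and (1) and (2) give \cite[Theorem 1.1]{KKL}. The stronger \cite[Theorem 5.4]{KKL} consists of Theorem \ref{thm:main} and the assertion that every $\Q$-divisor $D\in\mcal C$ has a terminating $D$-MMP. We prove that assertion too, in Theorem \ref{thm:mmp}.

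The proof in \cite{KKL}, which extends the method of \cite{CL13}, starts from the theorem of \cite{ELMNP,ELMNP23} that all asymptotic orders of vanishing are linear on the cones of one fan. It also uses the numerical invariance and continuity of these orders, the semiampleness criterion of Zariski and Wilson, and a cohomological estimate for the fixed components of a linear system. With these tools it constructs a geography of ample models and then one step of the MMP, and it reaches the optimal models by induction.

The argument below needs none of these tools and has no induction. We cut $\mcal S$ into chambers by the hyperplanes spanned by degrees of generators of $\mathfrak R$, and we take the ample model $Y$ of one divisor $B$ in a chamber. At any point of $Y$, some monomial in the generators, of degree a multiple of $B$, does not vanish. Changing the exponents in this monomial produces a nonvanishing section of a multiple of any other $\Q$-divisor in the closed chamber. This shows at once that all these divisors become $\Q$-Cartier and semiample on $Y$, and that $X\dashto Y$ is nonpositive for them. Since $B$ is gen, numerically trivial divisors become $\Q$-Cartier as well, so $Y$ is $\Q$-factorial. Apart from the Negativity lemma, we quote only general facts about linear systems and projective morphisms.

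Several of the ingredients have a history. Ample models of big divisors go back to \cite{Rei80}, see also \cite[\S1]{HK00} and \cite[\S3.6]{BCHM}. The argument for their uniqueness is that of \cite[Lemma 1.7]{HK00} and \cite[\S5]{CL13}, and the link between gen divisors and $\Q$-factoriality is due to \cite[Lemma 4.6]{KKL}. Cones spanned by degrees of generators are familiar from the variation of torus quotients, on which \cite{HK00} is based, and they appear in \cite{ELMNP23}. The monomials above are relevant elements in the sense of Brenner and Schr\"oer \cite{BS03}, whose theory was applied to divisorial rings in \cite{KU19}. Perturbation by an ample divisor is a standard device, cf.\ \cite[Theorem 3.3]{HM13}. Closest to our description of the models is that of Lazi\'c \cite[\S5]{Laz23}, who obtains a minimal model and the steps of an MMP from the chambers along a general segment, as a consequence of the proofs in \cite{CL13,KKL}. Our contribution is a direct verification of such a description, which replaces those proofs.

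Section \ref{sec:prelim} fixes the notation and proves two known lemmas on birational contractions. Theorem \ref{thm:main} is proved in Section \ref{sec:geography}, and the MMP is derived in Section \ref{sec:mmp}.

\section{Preliminary results}\label{sec:prelim}

All varieties are normal and projective over $\C$. A cone need not contain the origin, and its interior is taken in its linear span.

\subsection*{Divisors and contractions}

We identify the function fields of birational varieties, and we view $H^0(X,D)$ as the subspace of $k(X)$ whose nonzero elements $f$ satisfy $\ddiv f+D\geq0$. An $\R$-divisor is \emph{semiample} if it is a nonnegative combination of basepoint free Cartier divisors.

A birational map $\vphi\colon X\dashto Y$ is a \emph{birational contraction} if $\vphi^{-1}$ contracts no divisor. We then write $D_Y=\vphi_*D$. This operation preserves effectivity, and it sends the divisor of a rational function on $X$ to its divisor on $Y$. Choose a variety $W$ with birational morphisms $p\colon W\lto X$ and $q\colon W\lto Y$ such that $q=\vphi\circ p$. When $D$ and $D_Y$ are both $\R$-Cartier, set
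\[
E_\vphi(D)=p^*D-q^*D_Y.
\]
This divisor is $q$-exceptional, it depends linearly on $D$, and it is zero if $D$ is principal.

\subsection*{Models}

The following notions do not depend on $W$, since passing to a higher model replaces $E_\vphi(D)$ by its pullback.

\begin{dfn}\label{dfn:models}
The birational contraction $\vphi$ is:
\begin{enumerate}
\item \emph{$D$-nonpositive} if $E_\vphi(D)\geq0$,
\item \emph{$D$-negative} if moreover the strict transform of each $\vphi$-exceptional prime divisor is a component of $E_\vphi(D)$,
\item an \emph{optimal model} of $D$ if it is $D$-negative, with $D_Y$ nef and $Y$ $\Q$-factorial,
\item an \emph{ample model} of a big divisor $D$ if it is $D$-nonpositive, with $D_Y$ ample.
\end{enumerate}
\end{dfn}

If $\vphi$ is $D$-nonpositive, then pushing forward and pulling back effective divisors gives
\begin{equation}\label{equ:sections}
H^0(X,mD)=H^0(Y,mD_Y)\quad\text{for all }m\in\N.
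\end{equation}

We use the Negativity lemma in the form of \cite[Lemma 3.39(1)]{KM98}.

\begin{lem}\label{lem:negativity}
Let $q\colon W\lto Y$ be a birational morphism, and let $N$ be a $q$-nef $\Q$-Cartier $\Q$-divisor on $W$. If $q_*N\leq0$, then $N\leq0$.
\end{lem}

\begin{lem}\label{lem:ample}
Let $B$ be a big $\Q$-Cartier $\Q$-divisor on a variety $X$.
\begin{enumerate}
\item If $R(X,B)$ is finitely generated, then $B$ has an ample model.
\item Let $\vphi\colon X\dashto Y$ be an ample model of $B$, and let $\vphi'\colon X\dashto Y'$ be an ample model of a $\Q$-divisor $B'\equiv B$. Then $\vphi'\circ\vphi^{-1}$ is an isomorphism, under which $B_Y\equiv B'_{Y'}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), replace $B$ by a multiple so that $B$ is Cartier, the map given by $|B|$ is birational onto its image, and $R(X,B)$ is generated in degree $1$. Let $p\colon W\lto X$ be the normalised blowup of the base ideal of $|B|$, and write $p^*B=M+F$, where $F$ is the fixed part and $M$ is basepoint free. The Stein factorisation of the map given by $|M|$ is a birational morphism $q\colon W\lto Y$, and $M=q^*H$ for an ample Cartier divisor $H$. Generation in degree $1$ gives $H^0(X,mB)=H^0(W,mM)=H^0(Y,mH)$ for all $m\geq1$.

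Let $\Gamma$ be a prime divisor on $W$ which is $p$-exceptional or a component of $F$. Then $p_*(mM+\Gamma)\leq mB$, and hence
\[
H^0\big(Y,q_*\OO_W(\Gamma)\otimes\OO_Y(mH)\big)=H^0(W,mM+\Gamma)\subseteq H^0(X,mB)=H^0(Y,mH).
\]
The sheaf on the left is globally generated for $m\gg0$, so $q_*\OO_W(\Gamma)\subseteq\OO_Y$ inside $k(Y)$. Since $q$ is an isomorphism over the generic point of each prime divisor on $Y$, this forces $\Gamma$ to be $q$-exceptional. Thus $\vphi=q\circ p^{-1}$ is a birational contraction with $B_Y=H$ and $E_\vphi(B)=F\geq0$.

For (2), choose $W$ with compatible birational morphisms $p,q,q'$ to $X,Y,Y'$, and set $E=E_\vphi(B)$ and $E'=E_{\vphi'}(B')$. The divisor
\[
E-E'\equiv(q')^*B'_{Y'}-q^*B_Y
\]
is $q$-nef, and $q_*(E-E')=-q_*E'\leq0$. So $E\leq E'$ by Lemma \ref{lem:negativity}, and $E=E'$ by symmetry. Therefore $q^*B_Y\equiv(q')^*B'_{Y'}$, and in particular $q$ and $q'$ contract the same curves. The image of $W$ in $Y\times Y'$ is then finite and birational over each of the two normal factors, so both projections are isomorphisms.
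\end{proof}

\begin{lem}\label{lem:antiample}
Let $\vphi\colon X\dashto Y$ be a birational contraction to a $\Q$-factorial variety, and let $A$ be an ample $\Q$-divisor on $X$. Then $\vphi$ is $(-A)$-negative.
\end{lem}

\begin{proof}
The divisor $E_\vphi(A)$ is $q$-nef and $q$-exceptional, so $E_\vphi(-A)\geq0$ by Lemma \ref{lem:negativity}. Let $\Gamma\subseteq W$ be the strict transform of a $\vphi$-exceptional prime divisor. A general point of $\Gamma$ lies on a curve $C$ contracted by $q$. As $p$ is an isomorphism near that point, we have $E_\vphi(-A)\cdot C=-p^*A\cdot C<0$. Hence $\Supp E_\vphi(-A)$ contains $C$, and therefore it contains $\Gamma$.
\end{proof}

\section{Geography of optimal models}\label{sec:geography}

From now on we work under the hypotheses of Theorem \ref{thm:main}.

\subsection*{Chambers}

Fix nonzero homogeneous generators $f_1,\dots,f_s$ of $\mathfrak R$, where $f_j\in H^0(X,L_j)$ for a $\Q$-divisor $L_j\in\mcal C$, and set $G_j=\ddiv f_j+L_j\geq0$. For either type of divisorial ring we have the following property, which is all that we use about $\mathfrak R$:
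\begin{itemize}
\item[($*$)] if $D\in\mcal C$ is a $\Q$-divisor and $m$ is sufficiently divisible, then $H^0(X,mD)$ is spanned by the monomials $\prod f_j^{a_j}$ with $\sum a_jL_j=mD$.
\end{itemize}
For $J\subseteq\{1,\dots,s\}$, denote $\sigma_J=\sum_{j\in J}\R_+L_j$. Let $V$ be the real vector space spanned by all $L_j$. A \emph{wall} is a hyperplane of $V$ spanned by a subset of $\{L_1,\dots,L_s\}$. A \emph{chamber} is a connected component of the complement of the walls in $V$ which meets $\mcal S$. There are finitely many chambers, and each is an open convex cone with rational polyhedral closure.

\begin{lem}\label{lem:chambers}
We have $\mcal S=\sum_{j=1}^s\R_+L_j$. If a chamber $\mcal U$ meets a cone $\sigma_J$, then $\overline{\mcal U}\subseteq\sigma_J$.
\end{lem}

\begin{proof}
Clearly $\sum\R_+L_j\subseteq\mcal S$. Conversely, for fixed $h_1,\dots,h_\ell\in k(X)^*$, the pairs $(D,t)\in\mcal C\times\R^\ell$ with $D+\sum t_k\ddiv h_k\geq0$ form a rational polyhedral cone. So each element of $\mcal S$ is a nonnegative combination of $\Q$-divisors in $\mcal C$ which have a multiple with a nonzero section, and these lie in $\sum\R_+L_j$ by ($*$).

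The boundary of $\sigma_J$ in $V$ is contained in the union of the walls: either $\sigma_J$ lies in a wall, or it spans $V$ and each of its facets spans a wall. The second statement follows because $\mcal U$ is connected and $\sigma_J$ is closed.
\end{proof}

In particular, every chamber lies in the interior of $\mcal S$. As $\mcal S$ contains an ample divisor, each $\Q$-divisor in a chamber is big. It is also gen, so it has an ample model by Lemma \ref{lem:ample}(1).

\subsection*{The model of a chamber}

The next statement is the heart of the proof.

\begin{thm}\label{thm:chamber}
Let $\mcal U$ be a chamber, and let $\vphi\colon X\dashto Y$ be the ample model of a $\Q$-divisor $B\in\mcal U$. Then:
\begin{enumerate}
\item for every $D\in\overline{\mcal U}$, the divisor $D_Y$ is semiample and $\vphi$ is $D$-nonpositive,
\item for every $D\in\mcal U$, the divisor $D_Y$ is ample,
\item $Y$ is $\Q$-factorial, and the map $V\lto N^1(Y)_\R$ induced by $\vphi_*$ is surjective.
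\end{enumerate}
\end{thm}

\begin{proof}
{\em Step 1.} We begin with a local statement.

\begin{cla}\label{cla:monomial}
For every $\Q$-divisor $D\in\overline{\mcal U}$ and every point $y\in Y$, there is an effective $\Q$-divisor $G\sim_\Q D$ on $X$ such that $y\notin\Supp G_Y$.
\end{cla}

For $m$ sufficiently divisible, $mB_Y$ is Cartier and basepoint free. By \eqref{equ:sections} and ($*$), some monomial $\prod f_j^{a_j}$ with $\sum a_jL_j=mB$ is a section of $mB_Y$ which does not vanish at $y$. Its divisor of zeroes is $\sum a_j(G_j)_Y$. Hence, if $J=\{j\mid a_j>0\}$, then $y\notin\Supp(G_j)_Y$ for all $j\in J$. Now $B\in\sigma_J$, so $D\in\sigma_J$ by Lemma \ref{lem:chambers}. Write $D=\sum_{j\in J}b_jL_j$ with rational $b_j\geq0$. Then $G=\sum_{j\in J}b_jG_j$ is as claimed.\\[2mm]
{\em Step 2.} Since $\overline{\mcal U}$ is rational polyhedral, it suffices by linearity to prove (1) for a $\Q$-divisor $D$. By the claim, $Y$ is covered by finitely many open sets $Y\setminus\Supp G_Y$ with $0\leq G\sim_\Q D$. As $D_Y\sim_\Q G_Y$ for each of these, a multiple of $D_Y$ is Cartier and basepoint free. Moreover, the divisor
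\[
E_\vphi(D)=E_\vphi(G)=p^*G-q^*G_Y
\]
agrees with $p^*G\geq0$ over $Y\setminus\Supp G_Y$, so it is effective everywhere. This gives (1). If $D\in\mcal U$, then $D-\varepsilon B\in\mcal U$ for small $\varepsilon>0$, and (2) follows from (1) and the ampleness of $B_Y$.\\[2mm]
{\em Step 3.} Any Weil divisor on $Y$ has the form $P_Y$, where $P$ is its strict transform on $X$. Since $X$ is $\Q$-factorial and the classes of the $L_j$ span $N^1(X)_\R$, we can write $P=L+T$ for $\Q$-divisors $L\in V$ and $T\equiv0$. The divisor $L$ is a difference of two $\Q$-divisors in $\mcal U$, so $L_Y$ is $\Q$-Cartier by Step 2. Since $B$ is gen, $B+T$ has an ample model by Lemma \ref{lem:ample}(1). By Lemma \ref{lem:ample}(2) this model is $\vphi$, and $B_Y+T_Y$ is a $\Q$-Cartier divisor numerically equivalent to $B_Y$. Thus $P_Y=L_Y+T_Y$ is $\Q$-Cartier and $P_Y\equiv L_Y$, which proves (3).
\end{proof}

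By (1) and (2), the map $\vphi$ is the ample model of every $\Q$-divisor in $\mcal U$. We call it the \emph{model of $\mcal U$}. It remains to decide to which chamber a divisor on a wall should be assigned.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mcal U_i$ be the chambers, and let $\vphi_i\colon X\dashto X_i$ be their models. Their union is dense in $\mcal S$ and ampleness is an open condition, so some chamber contains an ample $\Q$-divisor $A$. If $D\in\mcal S$, then the half-line $D+\R_+A$ lies in $\mcal S$ and meets each wall at most once. Therefore $\mcal S$ is the disjoint union of the convex cones
\[
\mcal N_i=\{D\in\mcal S\mid D+tA\in\mcal U_i\text{ for all sufficiently small }t>0\}.
\]
We have $\mcal U_i\subseteq\mcal N_i\subseteq\overline{\mcal U_i}$, which gives (1). By Theorem \ref{thm:chamber}, the variety $X_i$ is $\Q$-factorial and (3) holds. Finally, for $D\in\mcal N_i$ and small $t>0$, write
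\[
E_{\vphi_i}(D)=E_{\vphi_i}(D+tA)+tE_{\vphi_i}(-A).
\]
The first summand is effective by Theorem \ref{thm:chamber}(1). By Lemma \ref{lem:antiample}, the second is effective and contains the strict transforms of all $\vphi_i$-exceptional divisors. Hence $\vphi_i$ is $D$-negative, and (2) follows.
\end{proof}

\begin{rem}
The proof uses the gen hypothesis for only one divisor in each chamber, and only on $X$ itself.
\end{rem}

\section{Recovering the $D$-MMP}\label{sec:mmp}

In this section we show that the models of the chambers along a general half-line $D+\R_+A$ form a $D$-MMP. We first specify what its steps are.

\begin{dfn}\label{dfn:step}
Let $D$ be a $\Q$-divisor on a $\Q$-factorial variety $Y$. A surjective morphism $g\colon Y\lto Z$ with connected fibres is \emph{$D$-extremal} if it is not an isomorphism, $-D$ is $g$-ample, and the curves contracted by $g$ are numerically proportional.

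A \emph{step of a $D$-MMP} is a $D$-negative birational contraction $\psi\colon Y\dashto Y'$ to a $\Q$-factorial variety which is of one of the following kinds:
\begin{enumerate}
\item a $D$-extremal morphism whose exceptional locus is a prime divisor,
\item a flip $(g')^{-1}\circ g$, where $g\colon Y\lto Z$ and $g'\colon Y'\lto Z$ are birational morphisms which contract no divisor, $g$ is $D$-extremal, and $D_{Y'}$ is $g'$-ample.
\end{enumerate}
\end{dfn}

Such steps are elementary contractions in the sense of \cite[Definition 5.1]{KKL}. A \emph{$D$-MMP} is a sequence of steps, each taken for the current pushforward of $D$.

\begin{thm}\label{thm:mmp}
Under the hypotheses of Theorem \ref{thm:main}, every $\Q$-divisor $D\in\mcal C$ has a finite $D$-MMP $X\dashto\cdots\dashto X_D$ such that:
\begin{enumerate}
\item if $D\in\mcal N_i$, then the composite map is the optimal model $\vphi_i$,
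\item if $D\notin\mcal S$, then there is a $D_{X_D}$-extremal morphism $X_D\lto Z$ with $\dim Z<\dim X$.
\end{enumerate}
The number of steps is at most the number of walls.
\end{thm}

\begin{proof}
{\em Step 1.} We first choose the half-line. Let $A$ be as in the proof of Theorem \ref{thm:main}, say $A\in\mcal U_1$. For small $\varepsilon>0$ the divisor $A+\varepsilon D\in\mcal C$ is ample, so it lies in $\mcal S$, and thus $D\in V$. The model of $\mcal U_1$ is the identity of $X$, hence all elements of $\mcal U_1$ are ample. The cones $\mcal N_i$ depend only on the side of each wall on which $A$ lies, so we are free to move $A$ inside $\mcal U_1$. We may therefore assume that $A$ avoids the proper subspaces $\R D+(\mcal H\cap\mcal H')$, where $\mcal H$ and $\mcal H'$ are distinct walls. Then for each $t>0$ the divisor $D+tA$ lies on at most one wall.

As $t$ decreases from $\infty$ to $0$, this divisor passes through chambers which we relabel as $\mcal U_1,\dots,\mcal U_k$, and it crosses each wall at most once. If $D\in\mcal S$, then $D\in\mcal N_k$. Otherwise $D+tA$ leaves $\mcal S$ when it leaves $\overline{\mcal U_k}$, at a positive value of $t$. We show that
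\[
X=X_1\dashto X_2\dashto\cdots\dashto X_k
\]
is the required MMP once the isomorphisms in it are discarded.\\[2mm]
{\em Step 2.} Suppose that the half-line leaves $\mcal U_i$ at $B=D+\tau A$, where $\tau>0$. Then $B$ lies on a unique wall $\mcal H$, and $\tau$ is rational. Set $Y=X_i$. By Theorem \ref{thm:chamber}(1), a sufficiently divisible multiple of $B_Y$ defines a morphism $g\colon Y\lto Z$ with connected fibres onto a normal variety. Since $B_Y+\varepsilon A_Y$ is ample for small $\varepsilon>0$, the divisors $A_Y$ and $-D_Y=\tau A_Y-B_Y$ are $g$-ample.

Let $C$ be a curve contracted by $g$. The linear function $L\mapsto L_Y\cdot C$ on $V$ vanishes at $B$, and it is nonnegative on $\overline{\mcal U_i}$, which contains a neighbourhood of $B$ in $\mcal H$. Hence it vanishes on $\mcal H$. It is positive at $A$, so by Theorem \ref{thm:chamber}(3) the classes of all such curves lie on one ray.

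If $D\notin\mcal S$ and $i=k$, then $B-\varepsilon A\in\mcal C\setminus\mcal S$ for small $\varepsilon>0$, so $B$ is not big. Then $\dim Z<\dim X$ by \eqref{equ:sections}, and $g$ is the morphism required in (2).\\[2mm]
{\em Step 3.} From now on let $i<k$, and set $Y'=X_{i+1}$. As $B-\varepsilon A\in\mcal U_{i+1}$, the divisor $B$ is big. By \eqref{equ:sections}, multiples of the semiample divisors $B_Y$ and $B_{Y'}$ have the same sections, so they define birational morphisms to the same variety:
\[
\xymatrix{
Y \ar@{-->}[rr]^{\psi} \ar[dr]_g & & Y' \ar[dl]^{g'}\\
 & Z &
}
\]
Since $B_{Y'}-\varepsilon A_{Y'}$ is ample, the divisors $-A_{Y'}$ and $D_{Y'}$ are $g'$-ample. In particular, the curves contracted by $g'$ lie in every effective divisor which is $\Q$-linearly equivalent to $A_{Y'}$. These divisors have no common component, because $A$ is ample and $X\dashto Y'$ is a birational contraction. Hence $g'$ contracts no divisor, and $\psi$ is a birational contraction with the same exceptional divisors as $g$.

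Let $p\colon W\lto Y$ and $q\colon W\lto Y'$ be birational morphisms with $q=\psi\circ p$. Then $g\circ p=g'\circ q$, so the pullback by $p$ of a $g$-nef divisor is $q$-nef. Lemma \ref{lem:negativity} gives
\begin{equation}\label{equ:gnef}
E_\psi(N)\leq0\quad\text{for every $g$-nef $\Q$-divisor $N$ on $Y$.}
\end{equation}
{\em Step 4.} Suppose that $g$ contracts no divisor. If $g$ is an isomorphism, then the $g'$-ample divisor $D_{Y'}$ is the pullback of $g_*D_Y$, so $g'$ and $\psi$ are isomorphisms. Otherwise $\psi$ is a flip, and it is $D_Y$-negative by \eqref{equ:gnef} with $N=-D_Y$.

Suppose finally that $g$ contracts a prime divisor $P$. By Lemma \ref{lem:negativity}, $P$ is not $g$-nef, so by Step 2 it is negative on every curve contracted by $g$. Hence $P$ is the whole exceptional locus of $g$, and there is a rational $\lambda>0$ such that $N=D_Y-\lambda P$ is numerically trivial over $Z$. Applying \eqref{equ:gnef} to $N$ and to $-N$, we get $p^*N=q^*D_{Y'}$. So $D_{Y'}$ is both ample and numerically trivial over $Z$, and $g'$ is an isomorphism. Thus we may identify $\psi$ with $g$, and the equality $D_Y=g^*D_{Y'}+\lambda P$ shows that $\psi$ is $D_Y$-negative.
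\end{proof}

\end{document}
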